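\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}

\begin{document}

\title{Short proofs of identification bounds for permutation and interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foucaud, Mertzios, Naserasr, Parreau and Valicov proved that a permutation graph with an identifying code or an open locating-dominating set of size $k\geq 3$ has at most $k^2-2$ vertices, and that one with a locating-dominating set of that size has at most $k^2+k-2$. We replace their case analysis by one short count, which gives the three exact bounds together. A second argument gives their metric dimension bounds for both permutation and interval graphs, with the leading term halved. We also give brief proofs for the other classes they study. Three of their bounds, for interval graphs, unit interval graphs and cographs, are false as stated, and we replace them by tight ones.
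\end{abstract}

\section{Introduction}

In an identification problem, a few vertices of a graph are chosen so that every vertex can be recognised from its adjacencies or its distances to them. A basic question is how many vertices can be recognised with $k$ chosen ones. Foucaud, Mertzios, Naserasr, Parreau and Valicov~\cite{FMNPV} studied it for interval graphs, permutation graphs and three subclasses. The aim of this paper is to obtain their bounds more simply.

\bigskip
\noindent\textbf{Concepts and definitions.} Throughout, $G$ is a finite simple graph on $n$ vertices and $S$ is a set of $k\geq 1$ of its vertices. The \emph{closed trace} of a vertex $v$ is $N[v]\cap S$, and its \emph{open trace} is $N(v)\cap S$. The two agree when $v\notin S$. We write $\sd$ for symmetric difference and $d(u,v)$ for distance.

\begin{definition}[\cite{KCL,SS,Sl87}]
The set $S$ is an \emph{identifying code} if the closed traces of all vertices are nonempty and distinct, and an \emph{open locating-dominating set} if the open traces of all vertices are nonempty and distinct. It is a \emph{locating-dominating set} if the traces of the vertices outside $S$ are nonempty and distinct.
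\end{definition}

Each of the first two properties implies the third.

\begin{definition}[\cite{HM,Sl75}]
The set $S$ is a \emph{resolving set} of a connected graph $G$ if the vectors $(d(s,v))_{s\in S}$, for $v\in V(G)$, are distinct.
\end{definition}

\emph{Interval graphs}, \emph{unit interval graphs} and \emph{permutation graphs} are the intersection graphs of, respectively, closed real intervals, closed real intervals of one common length, and segments joining two horizontal lines (the top and bottom lines). When proving upper bounds we may assume that all endpoints are distinct. \emph{Cographs} are the graphs generated from $K_1$ by disjoint unions and complete joins.

\bigskip
\noindent\textbf{Previous work.} In~\cite{FMNPV}, the order of an interval or permutation graph is bounded by $O(k^2)$ for the three trace-based notions, and by $O(Dk^2)$ for resolving sets, where $D$ is the diameter. For the subclasses the bounds are linear in $k$.

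Bounding the order by counting traces is standard, and the maximum number of traces is known as the neighbourhood complexity; see~\cite{BFLP26,BFLP24,BLLPT}. Bousquet, Lagoutte, Li, Parreau and Thomass\'e~\cite{BLLPT} showed that interval graphs have VC-dimension at most $2$. The Sauer--Shelah lemma therefore already gives a short proof of the bounds for identifying codes and locating-dominating sets in that class. As they note, permutation graphs can have VC-dimension $3$, so this method gives them only a cubic bound.

The only proof we know of the exact bounds for permutation graphs is that of~\cite[Theorem~13]{FMNPV}. It considers the $(k+1)^2$ positions of a segment relative to $S$, and finds pairs of positions with equal traces, around each segment of $S$ and at the ends of the diagram. Most of its length goes into controlling the overlaps between these pairs, with separate cases for the three notions. For distances in interval graphs, the argument of~\cite{FMNPV} was adapted to distance profiles by Beaudou, Bok, Foucaud, Quiroz and Raymond~\cite{BBFQR}.

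\bigskip
\noindent\textbf{Results and structure of the paper.} Our main contribution is the proof of Theorem~\ref{thm:perm}, which is~\cite[Theorem~13]{FMNPV} at full strength. The positions and the equalities between their traces are those of~\cite{FMNPV}. The new step is to arrange the positions in a \emph{cycle of rows} and to count each trace where it enters a row. Overlaps then need no attention.

Section~\ref{sec:perm} contains this proof, followed by the bound for resolving sets of permutation graphs. Sections~\ref{sec:int} to~\ref{sec:cog} cover the remaining upper bounds of~\cite{FMNPV}, for interval graphs, unit interval graphs, bipartite permutation graphs and cographs. Propositions~\ref{prop:int}, \ref{prop:unit} and~\ref{prop:cog} show that three of those bounds have to be corrected. No proof below relies on a result from the literature. We do not revisit the algorithms of~\cite{FMNPV}.

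\section{Permutation graphs}\label{sec:perm}

\begin{theorem}\label{thm:perm}
Let $G$ be a permutation graph and let $k\geq 3$. Then $n\leq k^2-2$ if $S$ is an identifying code or an open locating-dominating set, and $n\leq k^2+k-2$ if $S$ is a locating-dominating set.
\end{theorem}

\begin{proof}
For $0\leq i\leq k$, let $T_i$ consist of the first $i$ segments of $S$ along the top line, and $B_i$ of the first $i$ along the bottom line. Define the \emph{rows} and their union by
\[
\R_i=\{T_i\sd B_j : 0\leq j\leq k\},\qquad \F=\R_0\cup\dots\cup\R_k .
\]
Two segments cross when their orders on the two lines disagree. So if $v$ is preceded by $i$ segments of $S$ on the top line and by $j$ on the bottom line, its open trace is $T_i\sd B_j$. If $v\in S$, its closed trace is $T_{i+1}\sd B_j$. Thus $\F$ contains every trace. It also contains $\emptyset$, so all three bounds follow once we show that $|\F|\leq k^2-1$.

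Arrange the rows in a cycle, with $\R_{-1}=\R_k$. \emph{Any two consecutive rows share two sets.} Indeed, $\R_k$ and $\R_0$ share $\emptyset$ and $S$. For $1\leq i\leq k$, the $i$th segment of $S$ on the top line is the $j$th on the bottom line for some $j$, and then
\[
T_i\sd B_j=T_{i-1}\sd B_{j-1},\qquad T_i\sd B_{j-1}=T_{i-1}\sd B_j .
\]

If no set lies in every row, then each member of $\F$ lies in some row but not in the preceding one. Hence
\[
|\F|\leq\sum_{i=0}^{k}|\R_i\setminus\R_{i-1}|\leq (k+1)(k-1).
\]
If a set $X$ lies in every row, then each $T_i$ has the form $X\sd B_h$. Each member of $\F$ is then $X$, or $X\sd B_h\sd B_j$ with $h<j$. Hence $|\F|\leq 1+\binom{k+1}{2}\leq k^2-1$, since $k\geq 3$.
\end{proof}

The same notation explains why the construction of~\cite{FMNPV}, in which $S$ induces a path, is extremal.

\begin{proposition}
The three bounds of Theorem~\ref{thm:perm} are attained for all $k\geq 4$.
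\end{proposition}

\begin{proof}
Let $S$ be a set of $k$ segments inducing a path. Suppose that distinct pairs $(i,j)$ and $(i',j')$ give the same member of $\F$. Then $M=T_i\sd T_{i'}=B_j\sd B_{j'}$ is nonempty and consecutive on both lines, so each segment of $S\setminus M$ crosses all of $M$ or none of it. If $1<|M|<k$, some vertex of $S\setminus M$ has a neighbour in $M$, and $M$ must consist of its two neighbours. As $k\geq 4$, a further vertex of the path is adjacent to just one of these two, a contradiction.

Thus $M$ is a singleton or $S$. Each of these $k+1$ sets determines $\{i,i'\}$ and $\{j,j'\}$, and so accounts for at most two equalities. Therefore $|\F|\geq (k+1)^2-2(k+1)=k^2-1$.

Every member of $\F$ is the trace of a suitably placed new segment. For location-domination, add one segment for each nonempty member. The closed traces of the path are nonempty and distinct, and so are its open traces. For the other two notions, omit the $k$ new segments that repeat these closed or open traces, respectively.
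\end{proof}

We turn to resolving sets. As in~\cite{FMNPV}, we cut the diagram at the extreme endpoints of the balls centred in $S$. However, we cut only one of the two lines, and use monotonicity on the other. Since $k+1\leq 2k$, the result implies the bound $2k^2(D+3)+3k$ of~\cite[Theorem~15]{FMNPV}.

\begin{theorem}\label{thm:permMD}
If $S$ is a resolving set of a connected permutation graph of diameter $D$, then
\[
n\leq (k+1)\bigl(k(D+2)+1\bigr)+k .
\]
\end{theorem}

\begin{proof}
Let $x(v)$ and $y(v)$ be the top and bottom endpoints of $v$, and list the vertices as $v_1,\dots,v_n$ by increasing $x$. We use a standard fact:
\begin{equation}\label{eq:dom}
\text{if $G[C]$ is connected, $u,w\in C$ and $x(u)\leq x(v)\leq x(w)$, then $N[v]\cap C\neq\emptyset$.}
\end{equation}
Otherwise, $C$ would split into vertices entirely to the left of $v$, including $u$, and vertices entirely to its right, including $w$, with no edge between the two parts.

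Fix $s\in S$. Let $C_r$ be the set of vertices at distance at most $r$ from $s$, and let $H_r$ be the smallest interval containing their top endpoints. Put $\rho_s(v)=\min\{r : x(v)\in H_r\}$. This function has three properties.
\begin{enumerate}[(a)]
\item \emph{$\rho_s(v)\leq d(s,v)\leq\rho_s(v)+1$.}

The first inequality holds by definition. The second is~\eqref{eq:dom} applied to $C_{\rho_s(v)}$.

\item \emph{Along the list, $\rho_s$ changes value at most $D+2$ times.}

The intervals $H_r$ are nested, so $\rho_s$ is nonincreasing up to $s$, where it is $0$, and nondecreasing afterwards. By (a), it changes at most $d(s,v_1)+d(s,v_n)$ times. This sum is at most $D+2$, because a shortest path from $v_1$ to $v_n$ meets $N[s]$ by~\eqref{eq:dom}.

\item \emph{If $\rho_s$ has a constant value $r$ on a block $W$ of consecutive vertices, then $d(s,v)$ is a monotone function of $y(v)$ on $W\setminus S$.}

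If $r=0$, all these distances equal $1$ by (a). If $r\geq 1$, then $s\notin W$, so the points $x(v)$ with $v\in W$ all lie on the same side of $H_{r-1}$. By (a), $d(s,v)$ is $r$ if $v$ has a neighbour in $C_{r-1}$, and $r+1$ otherwise. On the left of $H_{r-1}$, having such a neighbour means $y(v)>\min_{u\in C_{r-1}}y(u)$. On the right, it means $y(v)<\max_{u\in C_{r-1}}y(u)$.
\end{enumerate}

By (b), the list splits into at most $k(D+2)+1$ blocks on which every $\rho_s$ is constant. In such a block, sort the vertices outside $S$ by $y$. By (a) and (c), each of the $k$ distances changes at most once along this order. Some distance must change at every step, so the block has at most $k+1$ vertices outside $S$.
\end{proof}

\section{Interval graphs}\label{sec:int}

In this section, the vertex $v$ is the interval $[x(v),y(v)]$. The first two bounds below are those of~\cite[Theorem~5]{FMNPV}. The third replaces the bound $k(k+1)/2$ stated there.

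\begin{theorem}\label{thm:int}
Let $G$ be an interval graph. Then $n\leq \frac{k(k+1)}{2}$ if $S$ is an identifying code, $n\leq\frac{k(k+3)}{2}$ if $S$ is a locating-dominating set, and $n\leq\frac{k(k+3)}{2}-2$ if $S$ is an open locating-dominating set.
\end{theorem}

\begin{proof}
Let $\F$ be the family of nonempty sets of the form $\{s\in S: s\cap I\neq\emptyset\}$, where $I$ is a closed interval or a point. For $X\in\F$, let $a$ be the member of $X$ that ends first and $b$ the one that starts last. Then
\[
X=\{s\in S : y(s)\geq y(a),\ x(s)\leq x(b)\},
\]
because any $s$ satisfying these inequalities meets every interval that meets both $a$ and $b$. So the unordered set $\{a,b\}$ determines $X$, and $|\F|\leq k+\binom k2$. All nonempty closed traces lie in $\F$, which gives the first two bounds.

Now let $S$ be an open locating-dominating set, so that $k\geq 2$, and take $a,b$ as above for $X=S$. The open trace of $a$ lies in $\F$: take for $I$ a point just after $y(a)$. Symmetrically, so does that of $b$. If $a\neq b$, this gives $n\leq|\F|+k-2$. If $a=b$, it gives $n\leq |\F|+k-1$. In that case no set $\{a,c\}$ with $c\neq a$ encodes a member of $\F$, so $|\F|\leq k+\binom k2-1$.
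\end{proof}

\begin{proposition}\label{prop:int}
For all $k\geq 4$, some interval graph on $\frac{k(k+3)}{2}-2$ vertices has an open locating-dominating set of size $k$.
\end{proposition}

\begin{proof}
Let $S$ consist of the intervals $s_i=[3i,3i+3]$ for $1\leq i\leq k$. Their open traces are $\{s_2\}$, $\{s_{k-1}\}$ and the sets $\{s_{i-1},s_{i+1}\}$ with $1<i<k$. For $1\leq i\leq j\leq k$, except $i=j=2$ and $i=j=k-1$, add the interval $[3i+1,3j+2]$, whose trace is $\{s_i,\dots,s_j\}$. All open traces are nonempty and distinct.
\end{proof}

For $k=4$ this graph has $12$ vertices, whereas $k(k+1)/2=10$. The argument of~\cite{FMNPV} counts closed traces, and the open trace of a member of $S$ need not belong to $\F$.

The next bound implies the bound $2k^2D+4k^2+kD+5k+1$ of~\cite[Theorem~7]{FMNPV}, which is the same expression with $2k+1$ in place of the factor $k+1$.

\begin{theorem}\label{thm:intMD}
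If $S$ is a resolving set of a connected interval graph of diameter $D$, then
\[
n\leq (k+1)\bigl(k(D+2)+1\bigr)+k .
\]
\end{theorem}

\begin{proof}
Follow the proof of Theorem~\ref{thm:permMD}, taking for $H_r$ the union of the intervals in $C_r$. This union is an interval because $G[C_r]$ is connected. The proof of~\eqref{eq:dom} is unchanged. Property (a) holds because $x(v)\in H_{d(s,v)}$, and because $v$ meets a member of $C_r$ whenever $x(v)\in H_r$. Property (b) follows as before. In (c), an interval $v$ starting to the left of $H_{r-1}$ has a neighbour in $C_{r-1}$ exactly when $y(v)\geq\min H_{r-1}$, and one starting to the right never has. The final count uses only (a), (b) and (c).
\end{proof}

\section{Unit interval graphs}\label{sec:unit}

The following lemma is essentially the sweep used for unit intervals in~\cite{FMNPV}. In this form it will also handle bipartite permutation graphs.

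\begin{lemma}\label{lem:sweep}
If $V(G)$ can be listed so that $N[s]$ is consecutive for each $s\in S$, then there are at most $2k-1$ nonempty closed traces. The same holds for $N(s)$ and open traces.
\end{lemma}

\begin{proof}
Write down the traces in order, and add $\emptyset$ at both ends. Each $s\in S$ enters and leaves at most once. The sequence thus changes at most $2k$ times, and its last change produces $\emptyset$.
\end{proof}

List the vertices of a unit interval graph as $v_1,\dots,v_n$ from left to right. Then
\begin{equation}\label{eq:unit}
\text{a vertex lying between the two ends of an edge is adjacent to both.}
\end{equation}

\begin{theorem}
Let $G$ be a unit interval graph. Then $n\leq 2k-1$ if $S$ is an identifying code, and $n\leq 3k-1$ if $S$ is a locating-dominating set or an open locating-dominating set.
\end{theorem}

\begin{proof}
By~\eqref{eq:unit}, closed neighbourhoods are consecutive. Apply Lemma~\ref{lem:sweep}, and recall that an open locating-dominating set is locating-dominating.
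\end{proof}

The bound $2k-1$ is also stated for open locating-dominating sets in~\cite[Theorem~9]{FMNPV}, but $3k-1$ cannot be lowered.

\begin{proposition}\label{prop:unit}
For all $k\geq 4$, some unit interval graph on $3k-1$ vertices has an open locating-dominating set of size $k$.
\end{proposition}

\begin{proof}
Let $S$ consist of $s_i=[2i,2i+2]$ for $1\leq i\leq k$. Their open traces are as in Proposition~\ref{prop:int}. Add a new vertex $[p,p+2]$ for each $p\in\{1,\dots,2k+1\}\setminus\{2,2k\}$. The new traces are $\{s_1\}$, $\{s_k\}$ and the sets of two or three consecutive members of $S$, each occurring once.
\end{proof}

For $k\geq 2$, the next theorem implies the bound $k(D+2)-2$ of~\cite[Theorem~11]{FMNPV}. That bound does require $k\geq 2$, as paths show.

\begin{theorem}
If $S$ is a resolving set of a connected unit interval graph of diameter $D$, then $n\leq k(D+1)$.
\end{theorem}

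\begin{proof}
Let $s\in S$. If $v$ lies between $s$ and $w$, a shortest path from $s$ to $w$ visits $v$ or has an edge passing over it, so $d(s,v)\leq d(s,w)$ by~\eqref{eq:unit}. Likewise, a shortest path from $v_1$ to $v_n$ visits or passes over $s$, so $d(s,v_1)+d(s,v_n)\leq D+1$. Hence the distance to $s$ changes at most $D+1$ times along the list. There are at most $k(D+1)$ changes in all, and each of the $n-1$ steps needs one.

To gain one more, fix $s\in S$. If $s$ is $v_1$ or $v_n$, it contributes at most $D$ changes. Otherwise its predecessor and successor are both adjacent to it, by~\eqref{eq:unit} and connectivity. Another member of $S$ must distinguish them, so one of the two steps at $s$ carries two changes.
\end{proof}

\section{Bipartite permutation graphs}\label{sec:bip}

Each class of the bipartition consists of disjoint segments, and we list it from left to right. The bounds below improve the values $2k+2$ and $3k+2$ of~\cite[Theorem~17]{FMNPV}.

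\begin{theorem}
Let $G$ be a bipartite permutation graph. Then $n\leq 2k-1$ if $S$ is an open locating-dominating set, and $n\leq 3k-1$ if $S$ is a locating-dominating set or an identifying code.
\end{theorem}

\begin{proof}
A segment crossing two members of a class crosses all members between them. So open neighbourhoods are consecutive when one class is listed after the other. Apply Lemma~\ref{lem:sweep}, and recall that an identifying code is locating-dominating.
\end{proof}

For resolving sets, we follow the approach of~\cite[Theorem~19]{FMNPV} and obtain the same bound.

\begin{theorem}
If $S$ is a resolving set of a connected bipartite permutation graph of diameter $D\geq 1$, then $n\leq k(2D-1)+2$.
\end{theorem}

\begin{proof}
Fix $s\in S$. Let $a,a'$ belong to one class and lie entirely on the same side of $s$, with $a$ between $s$ and $a'$. By~\eqref{eq:dom}, a shortest path from $s$ to $a'$ contains a vertex of $N[a]$. This vertex is not $a'$, so $d(s,a)\leq d(s,a')$. Thus, along each class, the distance to $s$ is first nonincreasing and then nondecreasing.

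In the class of $s$ its values are even, so it changes at most $D$ times. In the other class they are odd, so it changes at most $D-1$ times. Each of the $n-2$ steps within the two classes needs a change for some $s\in S$.
\end{proof}

\section{Cographs}\label{sec:cog}

Cographs are known to have linear neighbourhood complexity, as do all classes of bounded twin-width (see~\cite{BFLP24}). We use induction on unions and joins, as in~\cite{FMNPV}. Applying it to traces on an arbitrary set avoids tracking properties of optimal solutions.

\begin{theorem}\label{thm:cog}
Let $G$ be a cograph. Then $n\leq 2k-1$ if $S$ is an identifying code or an open locating-dominating set, and $n\leq 3k-1$ if $S$ is a locating-dominating set. If $G$ is connected and $S$ is a resolving set, then $n\leq 3k$.
\end{theorem}

\begin{proof}
Consider closed traces throughout, or open traces throughout, and call $\emptyset$ and $S$ \emph{trivial}. We show by induction on $n$ that any nonempty set $S$ has at most $2k-2$ nontrivial traces. This is clear for $n=1$.

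Let $G$ be the union or join of $G_1$ and $G_2$, and let $S_i=S\cap V(G_i)$. If one of these sets, say $S_2$, is empty, then the vertices of $G_2$ have trivial traces, and induction applies to $G_1$. Otherwise, the trace of a vertex of $G_i$ on $S$ is determined by its trace on $S_i$. One of the two trivial traces on $S_i$ yields a trivial trace on $S$, namely $\emptyset$ for a union and $S_i$ for a join. So $G_i$ supplies at most $2|S_i|-1$ nontrivial traces, for a total of at most $2k-2$.

Hence there are at most $2k-1$ nonempty traces, and at most $2k$ traces in all. The first three bounds follow. A connected cograph has diameter at most $2$, so the vertices outside a resolving set have distinct traces. This gives the last bound.
\end{proof}

This contains~\cite[Theorem~26]{FMNPV}. For identifying codes, \cite[Theorem~24]{FMNPV} states $n\leq 2k-2$ when $n\geq 2$, which fails for the path on three vertices. In fact it fails for every $k\geq 2$.

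\begin{proposition}\label{prop:cog}
For all $k\geq 1$, some cograph on $2k-1$ vertices has an identifying code of size $k$.
\end{proposition}

\begin{proof}
Start with $K_1$. Given a cograph with identifying code $S$, add an isolated vertex $s$ and then a vertex adjacent to all others. On $S\cup\{s\}$, the old closed traces are unchanged and the two new ones are $\{s\}$ and $S\cup\{s\}$.
\end{proof}

\section{Conclusion}

The exact bounds for permutation graphs rest on one fact about sets: two maximal chains of subsets of a $k$-set, with $k\geq 3$, give at most $k^2-1$ symmetric differences. For resolving sets, Theorems~\ref{thm:permMD} and~\ref{thm:intMD} lower the leading term from $2Dk^2$ to $Dk^2$, and~\cite{FMNPV} gives constructions of order $\Theta(Dk^2)$. We leave open the best constant in each of the two classes.

\end{document}
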